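\documentclass[reqno]{amsart}

\usepackage{geometry}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{prob}{Problem}

\def\Z{\mathbb{Z}}
\def\HH{\mathrm{H}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Heffter arrays with a prescribed skeleton]{Heffter arrays with a prescribed skeleton and biembeddings of cycle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Heffter array $\HH(m,n;s,k)$ is an $m\times n$ partially filled array over $\Z_{2nk+1}$, with $s$ entries in each row and $k$ in each column, which uses exactly one of $x,-x$ for each $x\neq 0$ and has all row and column sums zero. Archdeacon introduced these arrays in order to biembed an $s$-cycle system and a $k$-cycle system of $K_{2nk+1}$. This requires simple and compatible orderings, which are known only for special families. In this paper, we show that the filled cells of a large Heffter array can be prescribed almost at will. More generally, every large $3$-edge-connected graph with $q$ edges and at most $q\log q$ bonds of size at most $6$ has a $\Z_{2q+1}$-flow using each of $\pm1,\ldots,\pm q$ exactly once. We deduce that, for all $s,k\ge3$ and all sufficiently large $ms=nk$, an $\HH(m,n;s,k)$ with simple and compatible orderings exists if and only if $m+n+nk$ is odd.
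\end{abstract}

\keywords{Heffter array; skeleton; current graph; biembedding; absorption}
\subjclass{05B20, 05B30, 05C10, 05C21, 05D40}

\maketitle

\section{Introduction}

Heffter arrays were defined in 2015 by Archdeacon \cite{A}. Let $ms=nk$, $3\le s\le n$ and $3\le k\le m$. A Heffter array $\HH(m,n;s,k)$ is an $m\times n$ partially filled array over $\Z_{2nk+1}$ with $s$ entries in each row and $k$ in each column, such that exactly one of $x,-x$ appears for each $x\ne0$ and all rows and columns have sum zero. The set of filled cells is its skeleton. An ordering of a row or column is \emph{simple} if its partial sums are distinct. Cyclic orderings of all rows and of all columns define two permutations of the skeleton, and they are \emph{compatible} if the product of these permutations is a single cycle. The purpose of these definitions is the following result.

\begin{thm}\cite[Theorem 1.1]{A}\label{arch}
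An $\HH(m,n;s,k)$ with simple and compatible orderings yields a $\Z_{2nk+1}$-invariant orientable embedding of $K_{2nk+1}$ whose faces form an $s$-cycle system and a $k$-cycle system.
\end{thm}

Such an embedding is called a cyclic biembedding of the two systems.

Heffter arrays exist in the tight case \cite{ABD} and in the square case \cite{ADDY,CDDY,DW}, and Morini and Pellegrini \cite{MP} have brought the existence problem for integer Heffter arrays close to completion. Much less is known about the hypotheses of Theorem \ref{arch}. They have been verified for tight arrays with three rows \cite{DM} and for some families of square arrays \cite{CDY,CMPP}; see the survey \cite{PD}. Globally simple arrays, whose natural orderings are simple, have been constructed mostly in the square case \cite{BCDY,CMPP,PKY,PY}. By \cite{KW,NTV}, sufficiently long rows and columns always have simple orderings, but these need not be compatible. Indeed, the existence of compatible orderings depends only on the skeleton, and it fails, for instance, for the block diagonal skeletons produced by the Heffter array sets of \cite{MP}.

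In the known constructions the skeleton is designed to suit the arithmetic. Our goal is to choose the skeleton first. We regard it as a bipartite graph, with an edge directed from row $i$ to column $j$ for each filled cell $(i,j)$. A Heffter array is then a special case of the following notion.

\begin{defi}
A \emph{Heffter labelling} of an oriented graph with $q$ edges is a $\Z_{2q+1}$-flow which, for each $x\neq0$, takes a value in $\{x,-x\}$ on exactly one edge.
\end{defi}

These are the assignments used in the current graphs of topological graph theory. The analogue over $\Z$ defines the conservative graphs of \cite{BBS}. A \emph{bond} is a minimal nonempty edge cut. A graph with a Heffter labelling clearly has no bond of size $1$ or $2$. We prove the converse for all large graphs that do not have too many small bonds.

\begin{mainthm}\label{mainA}
There is a constant $q_0$ with the following property. If a graph has $q\ge q_0$ edges, no bond of size $1$ or $2$, and at most $q\log q$ bonds of size at most $6$, then it has a Heffter labelling.
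\end{mainthm}

No assumption is made on the degrees. The theorem applies to all large $7$-edge-connected graphs, and also to all large $3$-edge-connected members of a family of cubic expanders. When the degrees are bounded, we can make all orderings simple at once.

\begin{mainthm}\label{mainB}
Let $\Delta\ge3$ and let $q$ be sufficiently large in terms of $\Delta$. Let $G$ be a simple $3$-connected graph with $q$ edges, maximum degree at most $\Delta$, and at most $q\log q$ bonds of size at most $2\Delta$. Then $G$ has a Heffter labelling in which no nonempty proper subset of the edges at a vertex has total outflow zero.
\end{mainthm}

For arrays we obtain the following. Call a set of cells of an $m\times n$ array \emph{admissible} if it has $s$ cells in each row and $k$ in each column.

\begin{mainthm}\label{mainC}
Let $s,k\ge 3$ and $ms=nk$.
\begin{itemize}
\item[$(1)$] If $nk\ge q_0$, every admissible set whose components are $7$-edge-connected is the skeleton of an $\HH(m,n;s,k)$.
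\item[$(2)$] If $s,k$ are fixed and $nk\to\infty$, almost every admissible set is the skeleton of an $\HH(m,n;s,k)$ in which every ordering of every row and column is simple. In particular, this array is globally simple.
\end{itemize}
\end{mainthm}

Finally, for each pair of face lengths, we determine when Theorem \ref{arch} can be applied, up to finitely many orders.

\begin{mainthm}\label{mainD}
Let $s,k\ge3$, and let $q=ms=nk$ be sufficiently large in terms of $s$ and $k$. There exists an $\HH(m,n;s,k)$ with simple and compatible orderings if and only if $m+n+q$ is odd. In this case, $K_{2q+1}$ has at least $q^{(1-1/s-1/k-o(1))q}$ pairwise non-isomorphic cyclic orientable biembeddings of an $s$-cycle system and a $k$-cycle system.
\end{mainthm}

The proofs are probabilistic. A flow can only be changed along circuits, and the graph may have girth of order $\log q$. A greedy procedure must therefore end by placing about $\log q$ labels with a single choice, just when few labels are free. To avoid this, we confine the long steps to a very small edge set $F$ and keep an interval of labels almost free for it. The other steps change the flow only slightly, so that the values on $F$ remain in this interval. The last labels are taken up by a structure based on the fact that changing the sign of $b$ and $b'$ preserves $\{\pm(b+b'),\pm(b-b')\}$. We use Montgomery's distributive absorption \cite{Mo}, and a reweighted greedy process in the spirit of \cite{BSVW}.

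The thresholds we obtain are very large, and our arrays are in general not integer. The following problems remain open.

\begin{prob}
Does every sufficiently large $3$-edge-connected graph have a Heffter labelling?
\end{prob}

\begin{prob}
Prove Theorem \ref{mainD} with a threshold that does not depend on $s$ and $k$.
\end{prob}

\section{Notation}

Graphs may have loops and multiple edges. A \emph{circuit} is a closed trail, identified with the flow with values $0,\pm1$ that runs along it. We put $\Gamma=\Z_{2q+1}$ and write $\|x\|$ for the least absolute value of a representative of $x\in\Gamma$. A \emph{label} is a pair $\pm x$ with $x\ne0$, and sets of labels are viewed as symmetric subsets of $\Gamma$. A \emph{progression} is an arithmetic progression in $\Gamma$ with difference $1$ or $2$ and length between $q^{0.8}$ and $q$.

Theorems \ref{mainA} and \ref{mainB} are proved together in Sections \ref{sec3}--\ref{sec5}, where the letters $m,n,k$ lose their previous meaning. Put $D=3$ for the first theorem and $D=\Delta$ for the second. Identifying one vertex from each component changes neither flows nor bonds. So $G=(V,E)$ is a $3$-edge-connected graph with $q$ edges and at most $qL$ bonds of size at most $2D$, where $q$ is large and
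$$L=\log q,\qquad \eps=L^{-1000},\qquad \Lambda=\lceil\exp((\log L)^3)\rceil .$$
Note that $\Lambda=q^{o(1)}$ exceeds every fixed power of $\eps^{-1}$. Implied constants may depend on $D$. We write $f\lesssim g$ if $f\le q^{o(1)}g$.

A \emph{form} is an integer combination $\lambda=\sum\lambda_ee$ of edges, and its value on a flow $\varphi$ is $\lambda(\varphi)=\sum\lambda_e\varphi(e)$. We call $\lambda(z)$ its \emph{slope} along the circuit $z$. A form \emph{vanishes on} a subgraph if it has slope zero along all circuits of that subgraph, and it is \emph{trivial} if it vanishes on $G$. A trivial form is a combination of signed bonds contained in its support. In the setting of Theorem \ref{mainB}, a \emph{vertex form} is the outflow on a nonempty proper subset of the edges at a vertex. In the setting of Theorem \ref{mainA} we agree that there are no vertex forms. Vertex forms, and nonzero forms on at most two edges, are nontrivial.

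To \emph{shift} a flow along $z$ by $a$ is to add $az$ to it. In a sequence of shifts, a form is \emph{settled} by the last shift along which its slope is nonzero. If there is none, it is settled from the start.

A family of forms is \emph{thin} if its members are nontrivial, have bounded coefficients and involve at most $D$ edges each, and every edge occurs in $\lesssim1$ of them. The family is \emph{scattered} by a flow if at most $q^{1.01}$ ordered pairs of its members have equal values. By the Cauchy--Schwarz inequality, in this case
\begin{equation}\label{scat}
\text{each value is taken at most $q^{0.51}$ times, and any $O(q^{0.9})$ values at most $q^{0.96}$ times.}
\end{equation}

We use Tutte's theorem \cite{T49} that every $\Z_Q$-flow is the reduction of an integer flow with all absolute values less than $Q$. We also use two concentration inequalities. By Freedman's inequality \cite{Fr}, a martingale with increments at most $c$ and total conditional variance at most $\nu$ deviates by $a$ with probability at most $2\exp(-a^2/(2\nu+2ca))$. By McDiarmid's inequality \cite{McD}, a function of independent variables with influences $c_i$ deviates from its mean by $a$ with probability at most $2\exp(-2a^2/\sum c_i^2)$. In all our applications these bounds are $\exp(-q^{\Omega(1)})$, so we take unions over $q^{O(\log L)}$ events without comment. The abbreviation \emph{whp} means with probability $1-o(1)$.

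\section{Cuts and circuits}\label{sec3}

In this section, we find the circuits along which the flow will be shifted. The first lemma is the standard ball-growing argument.

\begin{lem}\label{ball}
Let $H$ be a graph with at most $q$ edges, and let $0<\alpha<1$. After deleting at most $\alpha q$ suitable edges, all flows are generated by cycles of length $O(L/\alpha)$. In particular, $H$ has such a cycle if $|E(H)|\ge|V(H)|+\alpha q$.
\end{lem}

\begin{proof}
Grow a ball around a vertex until the number of edges leaving it is at most $\alpha$ times the number of edges it spans. This takes $O(L/\alpha)$ steps. Delete the edges leaving the ball and repeat in the rest of the graph. In each ball take the fundamental cycles of a breadth-first search tree.
\end{proof}

Two edges are in the same \emph{series class} if they are equal or form a bond. Call a graph \emph{reduced} if it has no bridge and no series class with more than three edges.

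\begin{lem}\label{ears}
$(1)$ Every $F\subseteq E$ lies in a set $X$ such that $|X|\le9|F|$ and $G-X$ is reduced.

$(2)$ A reduced graph with at most $q$ edges has cycles $z_1,z_2,\ldots$ generating all its flows, and a partition of its edges into \emph{ears} $E_i\subseteq z_i$, such that $|E_i|\le9L$ and $z_j$ avoids $E_i$ for $j>i$.
\end{lem}

\begin{proof}
$(1)$ Starting from $G-F$, repeatedly delete a bridge or a series class with at least four edges. If $y>0$ edges are deleted in this way, we end with more than $3y/4$ components, and with at least two. Each is left by at least three edges of $G$. So $3y/4\le2(|F|+y)/3$, that is, $y\le8|F|$.

$(2)$ A graph with at most $q$ edges and minimum degree at least $3$ has a cycle of length at most $3L$. Suppressing vertices of degree two, we see that a reduced graph with an edge has a cycle of length at most $9L$. Contractions of reduced graphs are reduced. So we can contract such cycles one after another, lift each through the edges contracted earlier, and reverse the order.
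\end{proof}

The next two lemmas use the hypothesis on small bonds.

\begin{lem}\label{cuts}
Let $X\subseteq E$. The forms on two edges that vanish on $G-X$ involve $O(\sqrt{|X|qL})$ edges altogether. The number of vertex forms that vanish on $G-X$ is $O(|X|)$.
\end{lem}

\begin{proof}
We must count the edges lying in bonds of $G-X$ of size at most $2$. Identify the vertices of $G-X$ that are joined by three edge-disjoint paths, and discard loops. It is well known that exactly the edges to be counted remain, and that each block of the resulting graph is an edge or a cycle. Call one of its vertices marked if it contains an end of an edge of $X$. Since $G$ is $3$-edge-connected, every leaf of the incidence forest of vertices and blocks is marked. Remove from this forest the marked vertices and all nodes of degree at least $3$. The removed blocks have $O(|X|)$ edges in total, and $O(|X|)$ paths remain. Each block on these paths has at most two edges, and any two blocks on the same path form a bond of $G$ of size at most $4$. There are at most $qL$ such pairs, so the first claim follows by convexity.

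If a vertex form at $u$ vanishes on $G-X$, then $u$ meets $X$ or is a cut vertex of $G-X$. Argue in the same way in the forest of blocks and cut vertices of $G-X$, marking the node that represents each end of an edge of $X$. As $G$ is $3$-connected, all leaves are marked, and each of the $O(|X|)$ remaining paths contains at most two cut vertices.
\end{proof}

\begin{lem}\label{thin}
In a thin family, $\lesssim q$ pairs of forms have a trivial difference.
\end{lem}

\begin{proof}
There are $\lesssim q$ pairs with intersecting supports. Suppose that $\lambda,\lambda'$ have disjoint supports and $\lambda-\lambda'$ is trivial. Since $\lambda$ is nontrivial, some bond contained in the union of the supports meets both. It has size at most $2D$, and each bond arises from $\lesssim1$ pairs.
\end{proof}

\begin{prop}\label{rounds}
Let $B_0\subseteq E$ with $|B_0|\le\eps^{90}q$. There are integers $3\le t=O(\log L)$ and $\rho=O((\log L)^2)$, disjoint edge sets $B\supseteq B_0$ and $F$, and a family of circuits of $G-B$ such that:
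\begin{itemize}
\item[$(1)$] each circuit has length at most $\eps^{-91}$, and each edge lies on at most $\Lambda$ circuits;
\item[$(2)$] $|B|=O(\eps^{90}q)$, $|F|\le\eps^{4000}q$, and $F$ is the union of a subfamily $\mathcal F$ with $|\mathcal F|\le|F|$;
\item[$(3)$] the other circuits are divided into \emph{rounds} $1,\ldots,\rho$, and each of them contains a nonempty set of at most $t$ edges, its \emph{class}, which is met by no other circuit of the same or of a later round;
\item[$(4)$] the classes partition $E\setminus(B\cup F)$.
\end{itemize}
\end{prop}

\begin{proof}
Put $N=\lceil\eps^{-90}\rceil$, and let $r$ be a large constant multiple of $\log L$. We choose circuits in phases. Let $S$ be the union of the circuits chosen so far, $M=E\setminus(S\cup B_0)$ and $m=|M|$. We stop when $m<1000q/N$, and then set $B=B_0\cup M$.

The graph $(V,S)$ has at most $1+\frac23(m+|B_0|)$ components. Take a spanning tree of each, and attach the half-edges of $M$ as pendant edges. Split each resulting tree into edge-disjoint subtrees with at most $2N$ edges, all but one having at least $N$ edges. Let $\widehat G$ be the graph whose vertices are these subtrees and whose edge set is $M$. It has maximum degree at most $2N$ and at most $1+\frac23(m+|B_0|)+3q/N\le0.7m$ vertices. A cycle of $\widehat G$ lifts through the subtrees to a circuit of $G$, at most $2N+1$ times as long.

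Let $H$ be a maximal spanning subgraph of $\widehat G$ with girth greater than $2r+1$. If at least $m/10$ edges are missing from $H$, choose a cycle of length at most $2r+1$ through each of them. Their lifts are the circuits of this phase.

Otherwise $|E(H)|-|V(H)|\ge0.2m$. Repeatedly delete from $H$ a vertex of degree at most $1$, or the inner vertices of a path of length $20$ if they all have degree $2$. At the end, $|E(H)|-|V(H)|\ge0.15m$ and each ball of radius $r$ has at least $2^{\lfloor r/20\rfloor}$ vertices. A maximal set of vertices at mutual distance greater than $2r$ therefore has size $n\le q2^{-\lfloor r/20\rfloor}$. Take a spanning forest of $H$ rooted at these vertices, of depth at most $2r$.

View the edges of $H$ outside the forest as edges between its $n$ trees, and examine them in turn, maintaining a set $F_0$ which is initially empty. Put $T=\lceil\eps^{-4101}\rceil$. If the ends of the current edge $g$ are joined by a path, possibly empty, of at most $3L$ edges of $F_0$, each used fewer than $T$ times so far, we \emph{accept} $g$ and use this path for it. If not, we add $g$ to $F_0$. At most $3Lq/T$ edges are used $T$ times. The other edges of $F_0$ contain no cycle of length at most $3L$, so there are at most $2n$ of them. Hence $|F_0|\le\eps^{4100}q$, and at least $m/10$ edges are accepted.

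Let $F_1$ consist of $F_0$ and of the forest paths from the ends of its edges to the roots. Each accepted edge $g$ lies on a cycle $z_g$ of length $O(rL)$, made from $g$, the path used for $g$, and forest paths to the roots. This cycle has at most $t=4r+1$ edges outside $F_1$. The lifts of the cycles $z_g$ are the circuits of this phase. For each edge of $F_1$ lying on some $z_g$, put the lift of one such cycle into $\mathcal F$.

In both cases $m$ drops by a tenth, so there are $O(\log L)$ phases. In each phase an edge lies on at most $(2N)^{O(r)}T$ circuits. This gives $(1)$ and $(2)$, after redundant members of $\mathcal F$ are dropped. Moreover, each circuit has at most $t$ edges outside $F$ and the circuits of earlier phases.

Now declare $F$ covered and go through the phases in order. In each phase repeat the following $t$ times: take a maximal set of its circuits whose uncovered parts are nonempty and pairwise disjoint, let these parts be their classes, and declare them covered. By maximality, every circuit of the phase that has an uncovered edge loses one each time. So all its edges become covered. The selected sets, in reverse order, are the rounds. Circuits that are neither selected nor in $\mathcal F$ are discarded.
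\end{proof}

\section{Selectors}\label{sec4}

In this section, we construct subgraphs that can use any one of several given labels, together with a fixed set of other labels.

A \emph{gadget} consists of a cycle $C$ and of a tree $T$, edge-disjoint from $C$, which contains $V(C)$ and has all its leaves in $V(C)$. Orient $C$ cyclically, and let $z_e$ be the cycle of $T+e$, for $e\in C$. Given a flow $\psi$, we \emph{prescribe} values $y_e$ on $C$ by adding $\sum_e(y_e-\psi(e))z_e$. A form $\lambda$ then has value
\begin{equation}\label{presc}
\lambda(\psi)+\sum_{e\in C}\lambda(z_e)\,(y_e-\psi(e)).
\end{equation}
For an edge $g$ of $T$, the vector $(z_e(g))_{e\in C}$ is nonzero, has entries $0,\pm1$, and has sum zero. In particular, adding a constant to all the $y_e$ changes nothing outside $C$.

\begin{lem}\label{gadget}
If $|X|\le q/L^{18}$, then $G-X$ contains a gadget with at most $L^{38}$ edges.
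\end{lem}

\begin{proof}
We first find at least $q/L^{17}$ edge-disjoint subgraphs $G_i$, each containing a cycle, such that the remaining edges form a nonempty connected subgraph $H$ containing every vertex common to two of the $G_i$.

Since $|V|\le2q/3$, Lemma \ref{ball} gives $M=\lceil q/L^2\rceil$ edge-disjoint cycles. Extend them to a partition of $E$ into $M$ connected parts. Let $J$ be the connected simple graph on the parts in which two parts are adjacent if they share a vertex.

Suppose that $J$ has a spanning tree with at least $M/L^5$ leaves. Most of these leaves have at most $L^8$ edges. Select each such leaf independently with probability $L^{-9}$. Then discard each selected part having a vertex that lies in at least two parts, all of them selected. A selected part is discarded with probability $O(1/L)$, so for some outcome at least $q/L^{17}$ parts remain. These are the $G_i$.

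Suppose that there is no such tree. A connected graph with $n$ vertices of degree different from $2$ has a spanning tree with at least $n/4$ leaves \cite{BK}, so $J$ has at most $4M/L^5$ such vertices. Its other vertices form $O(M/L^5)$ paths, since each of these paths either contains a leaf of a fixed spanning tree or joins, in that tree, two vertices of degree different from $2$. Cut the paths into at least $M/10$ disjoint stretches $P_1,\ldots,P_9$ of nine parts. Call a stretch narrow if at most two edges separate $V(P_1)$ from $V(P_9)$ in $P_2\cup\dots\cup P_8$. Two narrow stretches on the same path give a bond of size at most $4$. By convexity, fewer than half of the stretches are narrow. In every other stretch there are three edge-disjoint paths from $V(P_1)$ to $V(P_9)$. In each of $P_2,P_4,P_6,P_8$ take a shortest connection, possibly a single vertex, between two of the three paths. Two of these four disjoint connections join the same pair, so there is a cycle edge-disjoint from the third path. Let $G_i$ be $P_2\cup\dots\cup P_8$ without the edges of that path.

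Next we reroute the cycles, as in Tutte's work on peripheral cycles \cite{T63}. Choose a cycle $C_i\subseteq G_i$ maximizing the vertex set $A$ of the component of $(H\cup G_i)-E(C_i)$ that contains $H$. Suppose that there are other components. The only edges of $G$ leaving them lie on $C_i$. So $C_i$ meets $A$, and $C_i-A$ is a nonempty union of arcs. If no component meets two arcs, the components meeting one arc are left by only two edges, which is impossible. Hence some component contains a path joining two arcs and internally disjoint from $C_i$. Substituting this path for one of the two segments of $C_i$ between its ends enlarges $A$, a contradiction. It follows that $G-\bigcup_iE(C_i)$ has a spanning tree $T_0$.

At least $q/(3L^{17})$ of the cycles $C_i$ avoid $X$ and have length at most $2L^{17}$. Suppose that each has an edge $e_i$ whose ends are at distance greater than $L^{20}$ in $G-X-E(C_i)$. By Lemma \ref{ball}, the graph formed by $T_0-X$ and the edges $e_i$ has a cycle of length $O(L^{19})$. This cycle contains some $e_i$ and no other edge of $C_i$, a contradiction. So, for some $i$, the vertices of $C_i$ lie in a tree of $G-X-E(C_i)$ with at most $2L^{37}$ edges.
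\end{proof}

Repeated use of the lemma gives $q/L^{100}$ edge-disjoint gadgets whose cycles have the same length $\ell\le L^{38}$. In the setting of Theorem \ref{mainB} we take them vertex-disjoint, by putting into $X$ all edges that meet earlier gadgets.

Fix an $\ell$-regular graph $\Pi$ with at most $4\ell^2$ vertices and no cycle of length at most $4$. For example, take a prime $\ell\le p\le2\ell$ and the incidence graph of the points $(x,y)\in\Z_p^2$ with $0\le x<\ell$ and the lines of slopes $0,\ldots,\ell-1$. Number its vertices so that $0$ and $1$ are adjacent.

A \emph{switch} for $(x,y)\in\Gamma^2$ has one gadget for each vertex $i$ of $\Pi$. The edges of its cycle $C_i$ are named $e_{ij}$, where $j$ runs over the neighbours of $i$. The parameters of the switch are $w,b_2,b_3,\ldots\in\Gamma$, and we put $b_0=(x-w)/2$, $b_1=(w-y)/2$. Its two states prescribe the following values, where $i<j$ and $(i,j)\ne(0,1)$:
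$$\begin{array}{|c|c|c|c|c|}\hline
 & e_{01} & e_{10} & e_{ij} & e_{ji}\\\hline
\text{state }+ & x & w & b_i+b_j & b_j-b_i\\\hline
\text{state }- & w & y & b_j-b_i & -(b_i+b_j)\\\hline
\end{array}$$
The second state is obtained from the first by subtracting $2b_i$ along each $C_i$. So the two states use the same labels, except that one uses $x$ and the other uses $y$.

A \emph{selector} with \emph{targets} $x_1,\ldots,x_d$, where $1\le d\le100$, has parameters $y_1,\ldots,y_\ell,a_1,\ldots,a_d$, in addition to those of its switches. It consists of:
\begin{itemize}
\item a central gadget;
\item a switch for $(x_g,\,y_1+a_g)$, for each $g\le d$;
\item a switch for $(y_j+a_g,\,y_j+a_{g+1})$, for each $j\ge2$ and $g<d$.
\end{itemize}
In \emph{state} $\sigma\le d$, the central cycle has the values $y_1+a_\sigma,\ldots,y_\ell+a_\sigma$. A switch of the first kind is in state $+$ if and only if $g=\sigma$, and a switch of the second kind is in state $+$ if and only if $g<\sigma$. Each $y_j+a_g$ then occurs exactly once. Thus the selector uses the target $x_\sigma$ and a list of \emph{inner labels} that does not depend on $\sigma$. It has at most $L^{200}$ edges. For $d<\sigma\le100$, state $\sigma$ means state $1$.

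\begin{lem}\label{indep}
Fix $\psi$ and the targets, and choose all parameters of a selector independently and uniformly.
\begin{itemize}
\item[$(1)$] In each state, the values on the cycle of any one gadget are independent and uniform, apart from a target.
\item[$(2)$] Each inner label is uniform. Two inner labels $\xi,\xi'$ are independent, unless $\xi'\pm\xi$ is constant for one choice of sign. In that case either $\xi,\xi'$ lie on tree edges $g,g'$ of one gadget and the constant is $\psi(g')\pm\psi(g)$, or the constant is $\pm x_\sigma+\lambda(\psi)$, where $\lambda$ is a form on three edges of the gadget that can carry $x_\sigma$.
\end{itemize}
\end{lem}

\begin{proof}
Condition on the $y_j$ and $a_g$. The switches are then independent. Within a switch, the table shows that the values on one cycle other than $x$ and $y$ are independent and uniform, as no vertex of $\Pi$ is adjacent to both $0$ and $1$. This gives $(1)$.

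Compute the labels of each switch in state $+$. By \eqref{presc}, each of them other than $x$ is a nonzero combination, with coefficients $0,\pm1$, of the values other than $x$ on one cycle, plus a term depending on $x$ and $\psi$. So it is uniform and independent of the $y_j$, the $a_g$ and the other switches.

Now condition only on the entry $x$ of a switch. Then $y$ is uniform, so all the $b_i$ are independent and uniform, and $w=x-2b_0$. Consider the values other than $x$ on two cycles $C_i,C_j$. Since $\Pi$ has no short cycles, all but at most two of these values involve a variable occurring in no other. When there are two exceptions, they belong to the edge $ij$ or to a common neighbour, and they are independent by the table. Hence labels from different gadgets are independent.

Finally, two combinations of independent uniform variables with coefficients $0,\pm1$ are independent unless their coefficient vectors agree up to sign, because $|\Gamma|$ is odd. This applies to two labels of one gadget, the $y_j+a_g$ being counted with the central one. If the full vectors agree up to sign, we are in the first exceptional case. Otherwise they do so only after the coordinate of a target edge $e$ is omitted. Since the vectors of tree edges have sum zero, one label then lies on a cycle edge $e'$ and the other on a tree edge whose vector is supported on $\{e,e'\}$. By \eqref{presc}, this is the second case.
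\end{proof}

The selectors will be linked by means of the following result.

\begin{lem}\cite[Lemma 10.7]{Mo}\label{template}
For every large $p$ there is a bipartite graph of maximum degree at most $100$, with sides $\mathsf X$ and $\mathsf Y\sqcup\mathsf Z$, where $|\mathsf X|=3p$ and $|\mathsf Y|=|\mathsf Z|=2p$, which has a perfect matching between $\mathsf X$ and $\mathsf Y\cup\mathsf Z'$ for every $p$-subset $\mathsf Z'$ of $\mathsf Z$.
\end{lem}

\section{Proof of Theorems \ref{mainA} and \ref{mainB}}\label{sec5}

\subsection{The deterministic choices}

Put $h=\lfloor\eps^{100}q\rfloor$ and apply Lemma \ref{template} with $p=h\lceil L^2\rceil$. Call the vertices of $\mathsf Y$, and $p-h$ vertices of $\mathsf Z$, \emph{compulsory}. Call the other $p+h$ vertices of $\mathsf Z$ \emph{optional}. For each vertex of $\mathsf X$ set aside the gadgets of a selector, with one target for each neighbour. Their edges form a set $B_0$ with $|B_0|\le\eps^{99}q$.

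Apply Proposition \ref{rounds}, put $B_1=B\setminus B_0$, and orient the edges of each class along its circuit. Take $X\supseteq F$ and the ears of $G-X$ from Lemma \ref{ears}.

Order the circuits by rounds. In the last round having at least $\eps^{110}q$ circuits, call the last $\lceil\eps^{110}q\rceil$ circuits and their classes \emph{covering}, and \emph{designate} one edge in each of these classes. Earlier circuits and classes are \emph{main}, and later ones are \emph{final}. Covering and final classes contain at most $\eps^{109}q$ edges. Let $\mu q$ be the number of edges in main classes.

The \emph{tests} are the vertex forms and the forms $e\pm e'$, where $e\neq e'$ lie in a common class, gadget or circuit of $\mathcal F$, or lie in $B_1$ and in a common ear. There are at most $qL$ tests, and each edge occurs in $\lesssim1$ of them.

We add a round $0$ of main circuits with empty classes. Go through the tests. Whenever the current test has nonzero slope along a cycle of $G-B$ of length at most $\eps^{-91}$, all of whose edges have been used fewer than $\Lambda$ times in round $0$, add one such cycle. A test is \emph{stiff} if it has slope zero along all circuits of rounds $0,\ldots,\rho$. Two edges $e,e'$ of a class are \emph{partners} if $e-e'$ is stiff.

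At most $qL\eps^{-91}/\Lambda$ edges are used $\Lambda$ times in round $0$. Remove them and $B$, and apply Lemma \ref{ball} with $\alpha=\eps^{90}$. We find that all stiff tests vanish on $G-X'$ for a set $X'$ of size $O(\eps^{90}q)$. Lemma \ref{cuts} bounds the stiff tests coming from classes and vertices, and the other tests are few in any case. So
\begin{equation}\label{stiff}
\text{there are at most $\eps^{44}q$ stiff tests.}
\end{equation}

Shifts in round $j$ will have absolute value at most $W_j=\lfloor q\Lambda^{-2(\rho+1-j)}\rfloor=q^{1-o(1)}$. Hence
\begin{equation}\label{drift}
\text{an edge value moves by at most $3W_j/\Lambda$ before round $j$, and by at most $3q/\Lambda$ in all rounds.}
\end{equation}
We also put
$$Z=\{x\in\Gamma:\|x\|\le\eps^{400}q\},\qquad Z_0=\{x\in\Gamma:\|jx\|\le2q^{0.9}\text{ for some }1\le j\le D\}.$$
Let $u(x)=(|B_0|-h)/q$ for $x\in Z$, and $u(x)=u=(|B|-h)/q$ for $x\notin Z$. Finally, define $\eta$ and $\kappa$ by
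\begin{equation}\label{kappa}
\eta=\eps^{120},\qquad (1-\kappa)(1-u)=\mu+\eta .
\end{equation}
Counting edges gives $\kappa=(1+o(1))\eps^{100}$.

\subsection{The base flow}

Fix a prime $Q$ between $\eps^{1600}q$ and $2\eps^{1600}q$. Apply Lemma \ref{ears}$(2)$ to the graph obtained by contracting $E\setminus X$, and lift its cycles to $G$. Starting from the zero $\Z_Q$-flow, shift along these cycles in order. Consider the forms $e$ and $e\pm e'$ for distinct $e,e'\in X$, and the stiff tests that vanish on $G-X$. Each is nontrivial and vanishes on $G-X$, so it is settled by one of these shifts. Choose each shift uniformly among those which give a nonzero value to all such forms settled by it. By Lemma \ref{cuts}, at most $O(L|X|)+\eps^{1990}q<Q/2$ shifts are forbidden.

Lift the result to an integer flow by Tutte's theorem, multiply it by $\lceil\eps^{-1100}\rceil$, and view it as a $\Gamma$-flow. The edges of $X$ now have distinct labels of norm $O(\eps^{500}q)$. These labels have density $O(\eps^{1100})$ in every progression.

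Next, shift along the cycles of $G-X$ given by Lemma \ref{ears}$(2)$, in order. Choose each shift uniformly in $\Gamma$, subject to the following restrictions:
\begin{itemize}
\item[(a)] no edge of the current ear gets a value in $Z$;
\item[(b)] no edge of $B_1$ in this ear gets the label of an edge of $B_1$ in an earlier ear;
\item[(c)] no stiff test settled by this shift gets the value zero.
\end{itemize}
Fewer than half of the shifts are forbidden. Call the resulting flow $\psi$. All stiff tests are nonzero on $\psi$, and the edges of $B_1$ have distinct labels, forming a set $U_1$.

\subsection{Installing the selectors}

Split $\{0,\ldots,q\}$ into intervals with lengths between $q^{0.9}$ and $2q^{0.9}$. A \emph{zone} is the set of all $x\in\Gamma$ with $\|x\|$ in one of these intervals. Let $R$ be a random union of zones, each taken independently with probability $\kappa$.

Call $w\in\Gamma$ \emph{poor} if some round $j$ has more than $\eps^{122}W_j$ ordered pairs of partners $(e,e')$ such that
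$$\|w-\psi(e)\|\le2W_j\quad\text{and}\quad w+\psi(e')-\psi(e)\in U_1 .$$
Let $P$ be the set of all $x\neq0$ such that $x\in R\cup Z_0$, or $\|x\|\le2\eps^{400}q$, or one of $\pm x$ is poor. The selectors will be able to take up any $h$ unused labels of $P$.

We assign a target to each vertex of $\mathsf Y\cup\mathsf Z$. A value is \emph{excluded} at a vertex if it makes zero a constant of the second kind in Lemma \ref{indep}$(2)$. It is also excluded if it makes zero a vertex form whose value \eqref{presc} depends on this target and on no parameter. There are $\lesssim1$ excluded values at each vertex, and each is the value on $\psi$ of a form on at most $D$ edges, all in or incident with one gadget.

We maintain a set $U$ of labels, initially $U_1$. Each optional vertex receives a uniformly random non-excluded element of $P$. Each compulsory vertex in turn receives a uniformly random non-excluded element outside $U\cup\{0\}$, and its label is added to $U$.

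Then we treat the selectors in turn. The parameters are chosen uniformly, subject to two conditions. First, the inner labels are nonzero, distinct and outside $U$. Second, each vertex form having a nonzero coefficient $\lambda(z_e)$ in \eqref{presc} is nonzero in every state. By Lemma \ref{indep}, the tests and the exclusions, these conditions fail with probability at most $\eps^{88}$. The inner labels are then added to $U$.

At the end, $U$ consists of $|B|-h$ labels. By \emph{state $\sigma$} of the flow we mean that all selectors are in state $\sigma$. The states agree outside $B_0$. In each state, all stiff vertex forms and all stiff tests avoiding $B_0$ are nonzero.

\begin{lem}\label{scatter}
A thin family fixed in advance is whp scattered by $\psi$. Suppose moreover that each of its members is either a combination of two inner labels of one selector, or a form avoiding $B_0$ plus or minus at most one vertex form. Then it is whp scattered in any given state after the selectors are installed. The same holds after further shifts along the circuits of the rounds, provided that each shift takes each value with conditional probability $\lesssim1/q$.
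\end{lem}

\begin{proof}
By Markov's inequality, it suffices to show that all but $\lesssim q$ pairs $\lambda,\lambda'$ have equal values with probability $\lesssim1/q$. By Lemma \ref{thin} we may assume that $\lambda-\lambda'$ is nontrivial. If it does not vanish on $G-X$, its value on $\psi$ is zero with probability $O(1/q)$, by the choice of the shift that settles it. If it does, the same argument modulo $Q$ gives $O(1/Q)$.

Consider the later flows. If $\lambda-\lambda'$ has nonzero slope along one of the further shifts, use the shift that settles it. Otherwise, omit the $\lesssim q$ pairs that involve the same selector, or selectors with a common neighbour in $\mathsf Y\cup\mathsf Z$. By Lemma \ref{indep} and \eqref{presc}, either both forms keep their values on $\psi$, or their difference depends on a target or on the parameters of a selector. In the latter case, use the last random choice on which it depends.
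\end{proof}

\begin{lem}\label{distr}
The following hold whp.
\begin{itemize}
\item[$(1)$] Let $A$ be one of $O(L)$ edge sets fixed in advance, and let $I$ be a progression. The number of pairs $(e,\pm)$ with $e\in A$ and $\pm\psi(e)\in I$ is at most $(|A|/q+\eps^{175})|I|$. It is at least $(|A|/q-\eps^{175})|I|$ if $I\cap Z=\varnothing$.
\item[$(2)$] If a progression $I$ lies inside or outside $Z$, and $x\in I$, then $|U\cap I|=(u(x)\pm2\eps^{175})|I|$.
\item[$(3)$] Let $2\le k\le12$, and let $f_i(a)=c_i+m_ia$, for $i\le k$, be functions with $m_i\in\{\pm1,\pm2\}$, no two equal or opposite. Each interval $I$ with $q^{0.8}\le|I|\le q$ contains at most $\eps^{89k-1}|I|$ elements $a$ such that all $f_i(a)$ lie in $U$.
\item[$(4)$] Every element of $P$ is the target of an optional vertex.
\end{itemize}
\end{lem}

\begin{proof}
$(1)$ The edges of $X$ are negligible. For $e\notin X$, the value $\psi(e)$ would be uniform without the restrictions (a)--(c) on its ear. Restriction (a) forbids a proportion $O(L\eps^{400})$ of the shifts. Restriction (b) forbids a proportion $O(L\eps^{90})$, and only in the ears meeting $B_1$, which contain $O(L\eps^{90}q)$ edges. Restriction (c) forbids $O(\eps^{44}q)$ shifts over all ears together, so it changes the sum of the conditional probabilities by $O(L)$. Freedman's inequality gives the upper bound.

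For the lower bound we must subtract the forbidden shifts that put $\pm\psi(e)$ in $I$. By the upper bound for $B_1$, restriction (b) accounts for $O(L\eps^{90}|I|)$ of them, for each of $O(L\eps^{90}q)$ edges. For (a), consider the differences $\psi(e')-\psi(e)$, where $e,e'$ are distinct edges of an ear, oriented along it. It suffices to show that each translate of $Z$ contains at most $\eps^{199}q$ of them. By Lemma \ref{cuts} applied to $X\cup\{e,e'\}$, the form $e'-e$ agrees on the flows of $G-X$ with at most $\eps^{1990}q$ of the others. Two forms that do not agree have values within $|Z|$ of each other with probability $O(\eps^{400})$. So whp there are at most $\eps^{398}q^2$ such close pairs, as required.

$(2)$ For $U_1$ this follows from $(1)$ and the sparseness of the labels of $X$. There are at most $\eps^{99}q$ other labels. An inner label $\xi$ is uniform before conditioning, and the conditioning removes probability at most $\eps^{88}$. This gives the upper bound, so $U$ has density at most $\eps^{89}$ in every progression. Every other inner label of the same selector is independent of $\xi$ or equals $\pm\xi$ plus a constant. Hence the probability that $\xi\in I$ and the conditions fail is at most $\eps^{88}|I|/q$, which gives the lower bound. Compulsory targets are treated in the same way.

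$(3)$ Labels of edges of $X$ account for $O(\eps^{1100}|I|)$ elements $a$. Every other label enters $U$ in a step, namely an ear, a compulsory target or a selector, and each step adds at most $L^{200}$ labels. Two of the $f_i(a)$ give the same label for $O(1)$ elements $a$. If they give two labels from one step, a combination of these labels takes the fixed value $m_jc_i-m_ic_j$. By Lemma \ref{scatter} and \eqref{scat}, this accounts for $O(q^{0.51})$ elements.

For the rest we use the argument of Erd\H{o}s and Tetali \cite{ET}. A step that adds $n$ labels adds a given label with conditional probability at most $2n/q$, and these bounds have sum at most $\eps^{89}$. So the probability that $n'$ elements $a$ are served by $kn'$ distinct steps is at most $(\eps^{89k}|I|)^{n'}/n'!$. For $n'=\lceil10\eps^{89k}|I|\rceil$ this is $\exp(-q^{\Omega(1)})$. Each step serves $O(L^{200})$ elements, so a maximal such family shows that there are $O(L^{200}n')$ elements in all.

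$(4)$ Let $I$ be an interval of length $W_j$. By \eqref{stiff} and $(1)$, at most $\eps^{43}W_j$ ordered pairs of partners have $\psi(e)$ within $2W_j$ of $I$. For $w\in I$, let $n(w)$ count those with $w+\psi(e')-\psi(e)\in U_1$. Expand $\sum_wn(w)^{12}$, using $(3)$ for twelve distinct differences and \eqref{scat} for the other terms. We get
$$\sum_{w\in I}n(w)^{12}\le2(\eps^{43}W_j)^{12}\eps^{1067}|I|.$$
So at most $2\eps^{119}|I|$ elements of $I$ are poor because of round $j$. Since whp $|R|=(2+o(1))h$, we obtain $|P|\le3h$. A trivial form excludes only zero. So by Lemma \ref{scatter} each $x\in P$ is excluded at $\lesssim q^{0.51}$ vertices, and it is missed with probability at most $(1-1/(3h))^{p}\le e^{-L^2/3}$.
\end{proof}

\subsection{Weights}

Each $x\in\Gamma$ will have a weight $\omega(x)=\omega(-x)$. Initially
$$\omega(x)=\begin{cases}
0&\text{if }x\in U\cup Z_0,\\
1/\big(\kappa(1-u(x))\big)&\text{for the other }x\in R,\\
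1/\big((1-\kappa)(1-u(x))\big)&\text{for the other }x\notin R.
\end{cases}$$
Elements outside $R$ have \emph{type} $0$, and elements of $R$ have type $1$. Let $\omega^\tau(x)$ be $\omega(x)$ if $x$ has type $\tau$, and $0$ otherwise. We shall follow two kinds of sums: the first measures the choices available to a class, and the second the demand for a label.

A \emph{pattern} is a list of at most $2t$ functions $f_i(a)=c_i+m_ia$ with $m_i\in\{\pm1,\pm2\}$, no two equal or opposite, together with types $\tau_i$ and a round $j$. Its \emph{mean} is
$$Y=\frac1{2W_j+1}\sum_{|a|\le W_j}\ \prod_i\omega^{\tau_i}(f_i(a)).$$
A list of functions is \emph{generic} if no sum or difference of two of them is a constant of norm at most $2q^{0.9}$.

The edges of a main class have type $0$, and those of a final class have type $1$. A covering class has two typings. In the \emph{first}, the designated edge has type $0$ and the others have type $1$. In the \emph{second}, all have type $1$. Let $\varphi$ denote the current flow. For an edge $e$ of a class $K$ with typing $\tau$, and for $w\notin Z_0$, put
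$$M(e,w)=\prod_{e'}\omega^{\tau(e')}\big(w+\varphi(e')-\varphi(e)\big),$$
where $e'$ runs over the edges of $K\setminus\{e\}$ for which $e'-e$ is already settled in rounds $0,\ldots,\rho$. Initially these are the partners of $e$. When the circuit of $K$ is reached, they are all the edges of $K\setminus\{e\}$, and at that moment $M(e,w)$ is frozen.

A \emph{window set} at $w$ is specified by a round $j\ge1$, a kind of edge, a typing and a sign. The kinds are main, designated, other covering, and final. The set consists of the edges $e$ of that round and kind with $\|w-\psi(e)\|\le(1\pm3/\Lambda)W_j$. The sizes of window sets are given by Lemma \ref{distr}$(1)$.

\begin{lem}\label{init}
Whp the initial weights have the following properties.
\begin{itemize}
\item[$(1)$] Every generic pattern has mean $1\pm\eps^{171}$. Every pattern whose types are all equal has mean at least $1/2$.
\item[$(2)$] For every window set $A$ of round $j$ at $w\notin Z_0$, we have $\sum_{e\in A}M(e,w)\le|A|+\eps^{130}W_j$. If $w\notin P$, this sum is at least $|A|-2\eps^{122}W_j$.
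\end{itemize}
\end{lem}

\begin{proof}
Put $g^1=1_R/\kappa$ and $g^0=(1-1_R)/(1-\kappa)$. A product of at most $2t$ values of these functions is $\lesssim1$. Its expectation is $1$ if the arguments lie in distinct zones, and at least $1$ if all types are equal.

$(1)$ In a generic pattern the arguments lie in distinct zones for all but $\lesssim q^{0.9}$ values of $a$. In any pattern each zone has influence $\lesssim q^{0.9}$ on $\sum_a\prod_ig^{\tau_i}(f_i(a))$, so this sum is within $q^{0.97}$ of its expectation.

Split the range of $a$ into intervals of length between $q^{0.8}$ and $2q^{0.8}$. Omit those on which some $f_i$ changes zone, crosses the boundary of $Z$, or meets $Z_0$. They contain $\lesssim q^{0.9}$ values of $a$. On each other interval the factors $g^{\tau_i}(f_i(a))$ and the numbers $u_i=u(f_i(a))$ are constant. By Lemma \ref{distr}$(2)$, $(3)$ and the Bonferroni inequalities, the proportion of $a$ for which all $f_i(a)$ avoid $U$ is
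$$1-\sum_i u_i\pm\eps^{174}=(1\pm\eps^{173})\prod_i(1-u_i).$$
Both claims follow.

$(2)$ Edges without partners contribute $1$ each. Let $n\le\eps^{43}W_j$ be the number of other edges of $A$. Let $n_1$ of them have an argument $w+\psi(e')-\psi(e)$ in $U_1$, so that $n_1\le\eps^{122}W_j$ if $w\notin P$. For the remaining $n-n_1$ edges consider the products of the factors $g^{\tau(e')}$. By Lemma \ref{scatter} and \eqref{scat}, only $\lesssim q^{0.96}$ of these products have an argument in $Z_0$ or two arguments in one zone. Scattering also shows that the squares of the influences of the zones have sum $\lesssim q^{1.91}$. Since $R$ is independent of $\psi$, the products have sum $n-n_1\pm q^{0.97}$.

The labels added later to $U$ destroy at most a proportion $t\eps^{89}$ of this sum in conditional expectation, with increments $\lesssim q^{0.51}$, so Freedman's inequality applies. The factors $1/(1-u(x))$ change each product by a factor $1\pm\eps^{88}$. Hence the sum over $A$ is $|A|-n_1\pm\eps^{130}W_j$.
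\end{proof}

\subsection{Labelling the classes}

We now shift along the circuits of rounds $0,\ldots,\rho$ in order. Consider a step in round $j$, with class $K$. A shift $a$ is \emph{allowed} if $|a|\le W_j$ and no test settled by this step becomes zero in any state. Only $\lesssim1$ shifts in this range are not allowed. For a typing $\tau$ of $K$, put
$$y_\tau(a)=\prod_{e\in K}\omega^{\tau(e)}(\varphi(e)+a)$$
if $a$ is allowed, and $y_\tau(a)=0$ otherwise. Call $K$ generic if the functions $\varphi(e)+a$, for $e\in K$, are generic.

In a main or final step, choose $a$ with probability proportional to $y_\tau(a)$. In a covering step, if $K$ is generic, first give each $a$ the probability $y_\tau(a)/(t(2W_j+1))$, for the first typing. Then, whether or not $K$ is generic, distribute the remaining probability in proportion to $y_\tau(a)$ for the second typing.

Let $\pi(x)$ be the conditional probability that this step puts the label $\pm x$ on $K$. If it does, set $\omega(x)=0$. If it does not, divide $\omega(x)$ by $1-\pi(x)$. There is one exception: in covering and final steps, weights of type $0$ are not divided. Used labels have weight zero, and the tests make the labels within a class distinct. So no label is used twice.

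\begin{prop}\label{process}
Whp all steps can be carried out, and every label outside $P\cup U$ is put on a class.
\end{prop}

\begin{proof}
Let $\mathcal Q$ be the thin family of the nontrivial forms of the following two kinds:
\begin{itemize}
\item forms on at most three edges of $K\cup K'$, with coefficients $\pm1,\pm2$, where $K,K'$ are classes, possibly equal, and the circuit of $K$ meets $K'$;
\item forms $\lambda(z)e-\lambda$, where $e$ is in the class of a circuit $z$ and $\lambda$ is a test settled by the step of $z$.
\end{itemize}
We run the process as long as the conclusions of Lemmas \ref{distr} and \ref{init} and the following conditions hold.
\begin{itemize}
\item[(i)] All weights are at most $2/\eta$.
\item[(ii)] The mean of each pattern is within $q^{-0.1}$ of its initial value. Once the main steps are over, only the upper bound is required for patterns involving type $0$.
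\item[(iii)] In each state, the settled forms of $\mathcal Q$ are scattered.
\end{itemize}
While they hold, the next step is well defined, all products of at most $2t$ weights are $\lesssim1$, and each shift has probability $\lesssim1/q$. After a failure, we choose the remaining shifts uniformly in their ranges and stop all the sums considered below. Lemma \ref{scatter} then shows that whp (iii) never fails.

\smallskip
\emph{Patterns.} Consider a product of the weights of at most $2t$ distinct labels. Let $\pi(x,x')$ be the probability that a step uses both $\pm x$ and $\pm x'$. In conditional expectation, the step multiplies the product by
$$1+O\Big(\sum\pi(x,x')+\Big(\sum\pi(x)\Big)^2\Big),$$
where the sums are over its labels. If some of its weights are no longer divided, this is an upper bound. Now $\pi(x,x')\lesssim1/q$, and it is zero unless two edges of the class have difference $\pm x\pm x'$. By (iii) this happens in $O(q^{0.51})$ steps. So the total drift of the product is $\lesssim q^{-0.49}$.

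Consider a sum of $\lesssim q$ such products, in which each label occurs $\lesssim q^{0.51}$ times. Each step changes it by $\lesssim q^{0.51}$, and the expected absolute change is $\lesssim1$. There are $\lesssim q$ steps, so the total conditional variance is $\lesssim q^{1.51}$. By Freedman's inequality, the sum stays within $q^{0.8}$ of its initial value. If some weights are no longer divided, only the upper bound holds. Apply this to $(2W_j+1)Y$, omitting the $O(t^2)$ terms with a repeated label. Thus whp (ii) never fails.

\smallskip
\emph{Window sets.} We apply the same argument to $\sum_{e\in A}M(e,w)$. By (iii), each label occurs in $O(q^{0.51})$ terms. The new feature is that a term acquires further factors, in at most $t$ steps. Each step does this to $\lesssim1$ terms. The new arguments are functions $c+ma$ of the shift, with $m\in\{\pm1,\pm2\}$. List them together with the functions $\varphi(g)+a$ for $g$ in the class of the step.

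We abandon a term if this list is not generic, or if two of its arguments come to have the same label. In either case a settled form of the first kind has a value within $2q^{0.9}$ of $0$, $\pm w$ or $\pm2w$. Forms compared with $0$ involve two edges, and $w\notin Z_0$, so this form is nontrivial. By (iii), $\lesssim q^{0.96}$ terms are abandoned, and they contribute $\lesssim q^{0.96}$.

Suppose that the list is generic. For all but $\lesssim1$ shifts, the step uses none of the old or new arguments of the term. So, in a main or final step, the term is multiplied in expectation by the mean of the whole list divided by the mean of the class alone, up to an error $\lesssim1/q$. By (ii) and Lemma \ref{init}$(1)$, this ratio is $1\pm\eps^{170}$. In a covering step, the same calculation gives the upper bound $1+2/t$. Covering steps add factors only to terms of final classes.

Divide each term by these ratios or bounds as they occur; they are known before the step. The previous argument then applies to the resulting sum. Let $\Sigma$ be the current value of $\sum_{e\in A}M(e,w)$ and $\Sigma_0$ its initial value. Whp, for all window sets,
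\begin{equation}\label{win}
\begin{array}{ll}
\Sigma=(1\pm\eps^{169})\Sigma_0\pm q^{0.97}&\text{for main or designated edges},\\[2pt]
\Sigma\le10\,\Sigma_0+q^{0.97}&\text{in every case.}
\end{array}
\end{equation}

\smallskip
\emph{Weights.} Suppose that $\omega(x)>0$ before a main or final step. Then $\pi(x)=\omega(x)\theta(x)$, where
\begin{equation}\label{load}
\theta(x)=\frac{1}{\sum_ay_\tau(a)}\sum_{w=\pm x}\ \sum_eM(e,w).
\end{equation}
Here $e$ runs over the edges of the class that have the type of $x$ and for which $w-\varphi(e)$ is allowed. In a covering step there is one such term for each typing, with a coefficient $O(1/W_j)$. When $\omega(x)$ is divided by $1-\pi(x)$, its reciprocal decreases by exactly $\theta(x)$.

We sum \eqref{load} over the steps. By \eqref{drift}, the edges of a given round and kind with $\|w-\varphi(e)\|\le W_j$ lie between the two corresponding window sets. If $w-\varphi(e)$ is in range but not allowed, then $\lambda(z)w$ is the value of a settled form $\lambda(z)e-\lambda$. This form is nontrivial since $w\notin Z_0$, so by (iii) this happens for $\lesssim q^{0.51}$ edges. The denominator in \eqref{load} is $(1\pm\eps^{170})(2W_j+1)$ for generic classes. It is at least $W_j/2$ for the others, of which there are at most $q^{0.96}$. Now \eqref{win}, Lemma \ref{init}$(2)$ and Lemma \ref{distr}$(1)$ give the following, as long as $\omega(x)>0$.
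\begin{itemize}
\item If $x\notin R$, the sum of $\theta(x)$ over the main steps performed so far is at most $\mu+\eps^{129}$.
\item If $x\in R$, the sum of $\theta(x)$ over all steps performed so far is $O(\eps^{109})=o(\kappa)$.
\item If $x\notin P$, the sum of $\theta(x)$ over all main steps is at least $\mu-\eps^{121}$, and its sum over all covering steps is at least $\eps^{110}/(2t)$.
\end{itemize}
By \eqref{kappa}, initially $1/\omega(x)\ge\mu+\eta$ for $x\notin R$, with equality if $x\notin P\cup U$. For $x\in R$, initially $1/\omega(x)\ge\kappa/2$. So the first two estimates show that whp (i) never fails.

By the third, a label outside $P\cup U$ that is unused after the main steps has weight at least $1/(2\eta)$. If it is still unused after the covering steps, then its probabilities $\pi(x)$ in those steps have sum at least $\eps^{110}/(4t\eta)\ge\eps^{-9}$. The indicator that it is unused, multiplied by $\exp(\sum\pi(x))$, is a supermartingale. So this happens with probability at most $\exp(-\eps^{-9})=o(1/q)$, and a union bound completes the proof.
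\end{proof}

\begin{proof}[Proof of Theorems \ref{mainA} and \ref{mainB}]
Fix an outcome satisfying Lemma \ref{distr} and Proposition \ref{process}. In every state, all vertex forms and all tests meeting $F$ are nonzero. It remains to label $F$ and to choose the states of the selectors.

Represent the values of the edges of $F$, and of the tests meeting $F$ in all states, by integers of absolute value at most $q$. There are at most $\eps^{3000}q$ test values, and each has at most one prime divisor between $\eps^{400}q/8$ and $\eps^{400}q/4$. So some prime $Q'$ in this range divides none of them. Since $F\subseteq X$, by \eqref{drift} the values on $F$ have absolute value less than $Q'$.

Let $U'$ be the set of integers in $[-2Q',2Q']$ whose labels lie in $U$ or on a class. By restriction (a) and \eqref{drift}, no edge outside $X$ that lies in $B_1$ or in a class contributes to $U'$. Hence Lemma \ref{distr}$(2)$ gives $|U'|=O(\eps^{99}Q')$.

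Working modulo $Q'$, shift along the circuits of $\mathcal F$ in turn. At each step, require that all the above test values stay nonzero. Require also that each edge of the circuit avoids $0$, the residues of $U'$, and the residues of the edges of $F$ off the circuit and their negatives. At most
$$\eps^{-91}\cdot O(\eps^{99}Q'+|F|)+\eps^{3000}q<Q'$$
shifts are forbidden, so this is possible. Any two edges of $F$ end with residues that are distinct up to sign, as we see from the last circuit containing one of them.

The total change is a $\Z_{Q'}$-flow on $F$. Lift it by Tutte's theorem to an integer flow on $F$, and add this to our $\Gamma$-flow. The edges of $F$ now have distinct, previously unused labels of norm less than $2Q'$. Each test meeting $F$ is represented by a nonzero integer of absolute value at most $q+DQ'$, so it is nonzero in $\Gamma$.

Exactly $h$ labels now lie neither in $U$ nor on an edge outside $B$, and they all belong to $P$. By Lemma \ref{distr}$(4)$, they are the targets of $h$ distinct optional vertices. By Lemma \ref{template}, these vertices and the compulsory ones can be matched to $\mathsf X$. Put each selector into the state in which it uses the target matched to it. Every label is now used exactly once, so we have a Heffter labelling.

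In the setting of Theorem \ref{mainB}, each vertex meets at most one gadget. So each vertex form has the same value as in one of the states of the flow considered above, and it is nonzero.
\end{proof}

\section{Proof of Theorems \ref{mainC} and \ref{mainD}}

In this section, $m,n,s,k$ are again the parameters of an array, and $q=ms=nk$.

\begin{lem}\label{random}
Fix $s,k\ge3$ and put $\Delta=\max(s,k)$. Whp the graph of a uniformly random admissible set is $3$-connected and cyclically $4$-edge-connected, and has $O(q)$ bonds of size at most $2\Delta$.
\end{lem}

\begin{proof}
By \cite{BDH}, whp the second eigenvalue of the graph is at most $\sqrt{s-1}+\sqrt{k-1}+o(1)$. This is bounded away from the first eigenvalue $\sqrt{sk}$. By Cheeger's inequality, every cut with at most $2\Delta$ edges has a side $A$ with $O(1)$ vertices. The sides of a bond are connected, so there are $O(q)$ such bonds.

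The usual first moment calculation in the configuration model shows that whp every set of $O(1)$ vertices spans at most as many edges as it has vertices. So $A$ is left by at least $|A|$ edges. If $A$ contains a cycle, then $|A|\ge4$, and cyclic $4$-edge-connectivity follows.

Finally, suppose that $A$ is a smallest component obtained by deleting at most two vertices which separate the graph. Then $|A|=O(1)$, so at most $|A|+2$ edges meet $A$. On the other hand, at least $3|A|-e(A)\ge2|A|$ edges do, where $e(A)$ is the number of edges inside $A$. Thus $|A|\le2$. The case $|A|=1$ is impossible in a simple graph of minimum degree at least $3$, and if $|A|=2$ then at least five edges meet $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
A Heffter labelling of the graph of an admissible set is a Heffter array with that skeleton. So $(1)$ follows from Theorem \ref{mainA}. An ordering of a zero-sum set is simple if no nonempty proper subset has sum zero. So $(2)$ follows from Lemma \ref{random} and Theorem \ref{mainB}.
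\end{proof}

\begin{proof}[Proof of Theorem \ref{mainD}]
The permutations defined by the row and column orderings have signs $(-1)^{q-m}$ and $(-1)^{q-n}$, and a $q$-cycle has sign $(-1)^{q-1}$. This gives the known necessary condition that $m+n+q$ is odd \cite{CDY,DM}.

Conversely, suppose that $m+n+q$ is odd, and take a graph as in Lemma \ref{random}. Its cycle rank $q-m-n+1$ is even. Payan and Xuong \cite{PX} proved that cyclically $4$-edge-connected graphs are upper embeddable, so the graph has an orientable cellular embedding with one face. The rotations at its vertices are cyclic orderings of the rows and columns, and the faces correspond to the cycles of the product of the two permutations. Hence these orderings are compatible. They are simple for the array given by Theorem \ref{mainB}, and Theorem \ref{arch} gives a cyclic biembedding.

By the configuration model there are $q^{q-o(q)}$ admissible sets, and almost all of them can be used. Dividing by $2\,m!\,n!$, we get $q^{q-m-n-o(q)}$ non-isomorphic graphs. Each graph is recovered from its biembedding as the quotient of the dual graph by the cyclic group. An embedding of $K_{2q+1}$ has $O(q^2)$ automorphisms, hence $O(q^2)$ cyclic groups of automorphisms. So each isomorphism class of biembeddings arises from $O(q^2)$ of these graphs, and the stated bound follows.
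\end{proof}

\end{document}
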